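\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sta}{\mathrm{s}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
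\newtheorem{Step}{Step}

\title[Chern numbers of singular fibers]{The descending chain condition for Chern numbers of singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each singular fiber of a canonically polarized fibration contributes a Chern number to the relative volume, namely the amount lost under stable reduction. We prove that for log canonical total spaces these numbers lie in a DCC set depending only on the dimension and the coefficients. We also prove a uniform gap for unstable fibers, and show that the Chern number bounds the new components of the stable limit. The volume of the general fiber is arbitrary throughout.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the classification of varieties of general type rests on knowing which numbers can occur as volumes. For log canonical pairs of fixed dimension whose coefficients satisfy the descending chain condition (DCC), there are three basic theorems: positive volumes are bounded away from zero, they satisfy the DCC, and canonical models of a given volume form a bounded family; see \cite{Ale94,HMX14,HMX18}. For a fibration $f\colon(X,\Delta)\to C$ of relative dimension $n$ over a curve, the natural invariant is instead the relative volume $(K_{X/C}+\Delta)^{n+1}$. These theorems do not apply to it directly. It differs from $(K_X+\Delta)^{n+1}$ by a multiple of the volume of the general fiber, and that volume can be arbitrarily large.

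\smallskip

Stable reduction splits the relative volume as
\begin{equation}\label{eq:split}
(K_{X/C}+\Delta)^{n+1}\ =\ \kappa(f)+\sum_{p\in C}\delta_p .
\end{equation}
The modular term $\kappa(f)$ is the degree of the CM line bundle on the induced curve in the KSBA moduli space. The local term $\delta_p$ depends only on the germ of $f$ over $p$. One would like analogues of the three theorems for both kinds of terms, with constants independent of the general fiber. For the modular term, the DCC is a case of a question of Hacon--Langer and Cascini on volumes of foliations \cite{HL21,Cas21}. For the local terms in relative dimension at least two, the only general result we know of is that they are positive at unstable fibers \cite{WX14,IZ26}.

\smallskip

In this paper we prove all three theorems for the local terms, in every dimension. We do not prove the DCC for the modular term.

\subsection{Chern numbers of singular fibers}

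We work with the following objects.

\begin{defn}\label{def:fibration}
A \emph{fibration} $f\colon(X,\Delta)\to C$ of relative dimension $n\ge1$ consists of
\begin{itemize}
\item a normal projective variety $X$ of dimension $n+1$;
\item a surjective morphism $f$ with connected fibers onto a smooth projective curve;
\item a $\bQ$-divisor $\Delta$ with coefficients in $[0,1]$,
\end{itemize}
such that $K_X+\Delta$ is $\bQ$-Cartier and $f$-ample, and the generic fiber is log canonical (lc). The fibration is \emph{lc} if $(X,\Delta)$ is lc. The fiber $X_p=f^*p$ is \emph{stable} if $(X,\Delta+X_p)$ is lc near $X_p$.
\end{defn}

Fibers may be non-reduced, and $\Delta$ may have vertical components. Put $P\coloneqq K_{X/C}+\Delta$ and fix $p\in C$. Choose a finite cover $C'\to C$ and a point $p'$ over $p$, of ramification index $N$, such that the generic fiber has a KSBA-stable model $(X^{\sta},\Delta^{\sta})$ near $p'$. Put $P^{\sta}\coloneqq K_{X^{\sta}/C'}+\Delta^{\sta}$. On a common model over a neighborhood of $p'$, the difference $P-P^{\sta}$ is a $\bQ$-divisor supported over $p'$.

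\begin{defn}\label{def:delta}
The \emph{Chern number} of the fiber $X_p$ is
\[
\delta_p\ \coloneqq\ \frac1N\sum_{j=0}^n (P-P^{\sta})\cdot P^j\cdot (P^{\sta})^{n-j}.
\]
\end{defn}

This number is independent of the cover. For families of curves with $\Delta=0$ and canonical total space, it is Tan's invariant $c_1^2(F)$ of a singular fiber \cite{Tan96}. Our main result is the following.

\begin{thm}\label{thm:main}
Fix $n\ge 1$ and a DCC set $I\subseteq[0,1]\cap\bQ$. The Chern numbers of the fibers of all lc fibrations of relative dimension $n$ with coefficients in $I$ form a DCC set.
\end{thm}

\subsection{Tails of stable limits}

The Chern number turns out to measure the part of the stable limit that is created by stable reduction.

\subsubsection{The gap theorem}
The valuation of a component of $X^{\sta}_{p'}$ restricts to a multiple of $\ord_E$ for some divisor $E$ over $X$. We call the component a \emph{tail}, unless $E$ is a component of $X_p$ that has multiplicity one and is not contained in $\Supp\Delta$. Let
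\[
\nu_p\ \coloneqq\ \sum_{T\text{ a tail}}(P^{\sta})^n\cdot T .
\]

\begin{thm}\label{thm:gap}
For $n$ and $I$ as above there are constants $\epsilon,c>0$ such that the following hold for every fiber $X_p$ of every fibration of relative dimension $n$ with coefficients in $I$.
\begin{enumerate}
\item One has $\delta_p\ge\epsilon\,\nu_p$. If the fibration is lc, then also $\delta_p\le(n+1)\,\nu_p$.
\item If $X_p$ is not stable, then $\delta_p\ge c$.
\item There are at most $\delta_p/c$ tails. A stable model exists after any base change whose ramification index over $p$ is divisible by $\lfloor\delta_p/c\rfloor!$.
\end{enumerate}
\end{thm}

Apart from the upper bound in (1), this requires nothing about the singularities of $(X,\Delta)$ along $X_p$ beyond Definition \ref{def:fibration}.

\subsubsection{Boundedness}
By adjunction, the normalization of a tail carries the structure of an lc pair with ample log canonical divisor.

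\begin{thm}\label{thm:bounded}
Fix $n$, $I$ and a number $\delta$. Consider all fibers with Chern number $\delta$ of lc fibrations of relative dimension $n$ with coefficients in $I$. Their normalized tails form a bounded family of pairs.
\end{thm}

The full stable limits are not bounded in general, since their volume is not fixed.

\subsubsection{Global consequences}
Combining these results with \eqref{eq:split} gives the following.

\begin{cor}\label{cor:global}
Fix $n$ and $I$. There is a constant $c'>0$ such that the following hold for fibrations of relative dimension $n$ with coefficients in $I$, where $v\coloneqq(K_{X/C}+\Delta)^{n+1}$.
\begin{enumerate}
\item At most $v/c$ fibers are not stable.
\item Suppose that the general fiber is klt. Then $v=0$ or $v\ge\min\{c,c'\}$. If moreover $f$ is not isotrivial, then $\kappa(f)\ge c'/\lfloor v/c\rfloor!$.
\item The relative volumes of isotrivial lc fibrations satisfy the DCC. The relative volumes of all lc fibrations satisfy the DCC if and only if those of fibrations with only stable fibers do.
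\end{enumerate}
\end{cor}

\subsection{Comparison with existing results}

\subsubsection{Families of curves}
Tan \cite{Tan96} introduced Chern numbers of singular fibers in order to describe the effect of base change on a fibered surface. Lu and Tan \cite{LT13} proved inequalities between them, including lower bounds independent of the genus, using explicit resolutions of curves on smooth surfaces. Our constants are not explicit.

\subsubsection{Minimization of the Chow degree}
Wang and Xu \cite{WX14} proved that the stable model minimizes the CM degree. Inchiostro and Zhao \cite[\S2.3]{IZ26} extended this to the Chow degree of models whose boundary has vertical components. They deduced that the Chow line bundle is the pullback of the CM line bundle twisted by an effective divisor supported exactly at the unstable fibers. Formula \eqref{eq:split} is the numerical form of that decomposition. Theorem \ref{thm:gap}(2) makes the positivity of its coefficients uniform for normal total spaces.

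\subsubsection{Volumes of stable families}
Han, Jiao, Li and Liu \cite{HJLL24} studied the modular term when the volume of the general fiber is bounded. Codogni, Patakfalvi and Tasin \cite{CPT25} obtained a lower bound independent of that volume, for families with only stable fibers and klt general fiber. Corollary \ref{cor:global}(2) uses their theorem and extends it to fibrations with arbitrary special fibers.

\subsubsection{Volumes of singularities}
In simple cases $\delta_p$ is a local volume of the kind studied in \cite{Wah90,BdFF12}; see Example \ref{ex:weighted}. In general the non-lc locus of $(X,\Delta+X_p)$ has positive dimension, and the stable model need not dominate $X$.

\subsection{Outline of the paper}

\subsubsection{Strategy of the proofs}
Neither $X$ nor $X_p$ is birationally bounded when $\delta_p$ is bounded, so we first express $\delta_p$ in terms of the tails alone. We add the fiber to the boundary gradually, and consider the lc models attached to $(X,\Delta+sX_p)$ for $0<s\le1$. Differentiating their volumes gives
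\[
\delta_p\ =\ (n+1)\sum_E m_E\int_{s_E}^1\tau_E(s)\,ds
\]
for an lc fibration. Here $E$ runs over the divisors that give rise to tails, $m_E$ is the multiplicity of $E$, and $\tau_E(s)$ is the volume of an $n$-dimensional lc pair birational to $E$.

The model computing $\tau_E(s)$ changes with $s$, and we have no control over the number of changes. However, each of these models imposes conditions on residues of pluricanonical forms that remain valid for \emph{every} $s$. This yields a lower bound for $\tau_E(s)/\tau_E(1)$, and hence Theorem \ref{thm:gap}.

The DCC for each individual value $\tau_E(s)$ would not imply the DCC for the integrals. We therefore compare the functions $\tau_E$ themselves. As in \cite{HMX13,HMX14}, birational boundedness and deformation invariance reduce the problem to monomial valuations over a fixed pair. We then encode the whole function $\tau_E$ by one upper set in a product of well-ordered sets, and apply a lemma of Maclagan and Nash-Williams type.

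\subsubsection{Organization of the paper}
Section \ref{sec:prelim} states the results we use. Section \ref{sec:models} constructs the interpolating models. Section \ref{sec:integral} proves the integral formula and Theorem \ref{thm:gap}. Theorem \ref{thm:main} is proved in Section \ref{sec:dcc}, and the remaining statements in Section \ref{sec:bounded}. Appendix \ref{app} contains the combinatorial lemma.

\subsection*{Conventions}
The ground field is $\bC$, and we follow \cite{KM98} for singularities of pairs.
\begin{enumerate}
\item We assume, as we may, that $0,1\in I$. The set of finite sums of elements of a DCC subset of $\bR_{\ge0}$ is again a DCC set. We write $I^+$ for the set of finite sums of elements of $I$, and put
\[
J\coloneqq\Bigl\{1-\tfrac{1-i}{k}\ \Big|\ i\in I^+\cap[0,1],\ k\in\bZ_{>0}\Bigr\},
\]
which is also a DCC set.
\item For a divisor $B$, we obtain $B\wedge1$ by replacing every coefficient greater than $1$ with $1$. For $x\in\bR$, we put $x_+\coloneqq\max\{x,0\}$.
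\item The log discrepancy of a divisorial valuation $w$ with respect to $(Z,\Theta)$ is $A_{Z,\Theta}(w)$. We identify a prime divisor with its valuation.
\item Degrees $m$ of pluricanonical forms are even and sufficiently divisible.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Volumes of log canonical pairs}

By a \emph{log smooth family} $(\cZ,\cD)\to T$ we mean a smooth projective morphism to a smooth irreducible variety, together with a reduced divisor that has simple normal crossings over $T$, such that $\cZ$ and all strata of $\cD$ have irreducible fibers.

\begin{thm}\label{thm:HMX}
Let $\mathfrak D$ be the class of projective lc pairs $(Z',\Theta)$ of dimension $n$, with coefficients in $J$ and $K_{Z'}+\Theta$ big.
\begin{enumerate}
\item There is $v_0>0$ such that $\vol(K_{Z'}+\Theta)\ge v_0$ for all pairs in $\mathfrak D$.
\item There is $\beta\in(0,1)$ such that $K_{Z'}+\beta\Theta$ is big for all pairs in $\mathfrak D$ with $Z'$ smooth.
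\item For every $V$ there are finitely many log smooth families with the following property. If $(Z',\Theta)\in\mathfrak D$ has volume at most $V$, then there are a fiber $(Z,D)$ of one of the families and a birational map $Z\dashrightarrow Z'$, such that $D$ contains the divisors contracted by this map and the birational transform of $\Supp\Theta$.
\item The pairs in $\mathfrak D$ with $K_{Z'}+\Theta$ ample and of a fixed volume form a bounded family.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 1.3]{HMX14}. Part (2) goes back to \cite{HMX14}, and is \cite[Theorem 8.1]{BZ16} with trivial nef part. Part (3) is the log birational boundedness of \cite{HMX13,HMX14}; see also \cite[Theorem 1.5]{Bir21}. The bounding family is put into the stated form by stratifying its base and passing to \'etale covers. Part (4) is \cite[Theorem 1.1]{HMX18}.

\begin{thm}[{\cite[Theorem 1.8]{HMX13}}]\label{thm:invariance}
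Let $(\cZ,\cD)\to T$ be a log smooth family, and let $0\le\Theta\le\cD$ be a $\bQ$-divisor. Then $\vol(K_{\cZ_u}+\Theta_u)$ is independent of $u\in T$.
\end{thm}

\subsection{Restricted volumes}

Let $W$ be a smooth projective variety of dimension $n+1$, and $E\subset W$ a prime divisor. The restricted volume of a big $\bQ$-divisor $\xi$ is
\[
\vol_{W|E}(\xi)\coloneqq\limsup_m\frac{n!}{m^n}\dim\operatorname{im}\bigl(H^0(W,m\xi)\to H^0(E,m\xi|_E)\bigr).
\]

\begin{thm}[{\cite[Theorems A and B]{BFJ09}}]\label{thm:BFJ}
The restricted volume equals the positive intersection product $\langle\xi^n\rangle\cdot E$, and extends continuously to the whole big cone. The volume is $C^1$ on the big cone, and its derivative in the direction $E$ is $(n+1)\vol_{W|E}$.
\end{thm}

Suppose that $\phi\colon W\dashrightarrow Y$ is a birational contraction and $H$ is an ample $\bQ$-divisor on $Y$. Suppose also that, on a common resolution, the pullback of $\xi$ is the pullback of $H$ plus an effective divisor exceptional over $Y$. This is then a Zariski decomposition of $\xi$, and the projection formula gives
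\begin{equation}\label{eq:zariski}
\vol(\xi)=H^{n+1},\qquad \vol_{W|E}(\xi)=H^n\cdot\phi_*E .
\end{equation}

\subsection{Adjunction and pluricanonical forms}

Let $(W,E)$ be a $\bQ$-factorial plt pair with $E$ prime, and let $D_j\ne E$ be finitely many prime divisors. For each prime divisor $w$ on $E$ there are integers $k>0$ and $k_j\ge0$ such that, for all rational numbers $b_j$,
\begin{equation}\label{eq:different}
\operatorname{coeff}_w\Diff_E\Bigl(\sum b_jD_j\Bigr)=1-\frac{1-\sum k_jb_j}{k};
\end{equation}
see \cite[16.6 and 16.7]{Kol92}.

For a rational $m$-canonical form $\sigma$ on a variety and a divisorial valuation $w$, put
\[
\wt_w(\sigma)\coloneqq\ord_w(\sigma)+m .
\]
If $K_Z+\Theta$ is $\bQ$-Cartier, then
\begin{equation}\label{eq:weight}
\wt_w(\sigma)=m\,A_{Z,\Theta}(w)+w\bigl(\dv\sigma+m\Theta\bigr).
\end{equation}
In particular, if $(Z,\Theta)$ is lc, then sections of $m(K_Z+\Theta)$ have non-negative weight at every $w$.

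\section{Models of a singular fiber}\label{sec:models}

Fix a fibration $f\colon(X,\Delta)\to C$ with coefficients in $I$, and a point $p\in C$. Let $C^\circ$ be an open neighborhood of $p$ such that $(X,\Delta)$ is lc over $C^\circ\setminus\{p\}$.

\subsection{The interpolating models}

Let $\mu\colon W\to X$ be a log resolution of $(X,\Delta+X_p)$, and write $W_p=\sum m_EE$. For $0\le s\le1$ put
\[
B_0\coloneqq\mu_*^{-1}\Delta+\Exc(\mu),\qquad B_s\coloneqq(B_0+sW_p)\wedge1 .
\]
For a component $E$ of $W_p$, let $b_E\in I$ be its coefficient in $B_0$, and put
\[
s_E\coloneqq\frac{1-b_E}{m_E}\in[0,1].
\]
Then $E$ has coefficient one in $B_s$ exactly when $s\ge s_E$. Moreover, $s_E=1$ exactly when $E$ is a component of $X_p$ of multiplicity one that is not contained in $\Supp\Delta$. We also write $B_s$ for the pushforward of $B_s$ to other models.

\begin{lem}\label{lem:models}
For rational $s\in(0,1]$, some $(K_W+B_s)$-MMP over $C^\circ$ ends with a $\bQ$-factorial dlt good minimal model $(W_s,B_s)$. The associated lc model $Y_s$ agrees with $X$ over $C^\circ\setminus\{p\}$.
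\end{lem}

\begin{proof}
Every component of $W_p$ has positive coefficient in $B_s$. So for a small rational $\eta>0$, the divisor $B_s-\eta W_p$ is a boundary with simple normal crossing support, and none of its lc centers lies in $W_p$. Over $C^\circ\setminus\{p\}$, this pair has lc model $(X,\Delta)$, and a dlt modification of $(X,\Delta)$ gives a good minimal model. By \cite[Theorem 1.1 and Corollary 2.9]{HX13}, an MMP with scaling over $C^\circ$ ends with a good minimal model. Since $W_p$ is pulled back from $C$, this is also a $(K_W+B_s)$-MMP.
\end{proof}

We extend $Y_s$ over $C$ by gluing it to $X$. Put $Y\coloneqq Y_1$. Its boundary is $\Delta_Y+Y_p^{\red}$, where $\Delta_Y$ has no component over $p$. Put
\[
L\coloneqq K_{Y/C}+\Delta_Y+Y_p^{\red}-Y_p .
\]

Let $C'\to C$ have ramification index $N$ at a point $p'$ over $p$, where $N$ is divisible by all multiplicities of $Y_p$. The normalization $Y'$ of $Y\times_CC'$ has reduced fiber over $p'$. By the Hurwitz formula, near that fiber $K_{Y'}+\Delta_{Y'}+Y'_{p'}$ is the pullback of $K_Y+\Delta_Y+Y_p^{\red}$. Hence $Y'$ is the stable model, and $P^{\sta}$ is the pullback of $L$. It follows that
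\begin{equation}\label{eq:deltaY}
\delta_p=P^{n+1}-L^{n+1}.
\end{equation}

The components of $Y'_{p'}$ over a component $E$ of $Y_p$ are finite over $E$, and their degrees add up to $m_E$. They are tails exactly when $s_E<1$. We call $E$ a \emph{tail divisor} if it is a component of $Y_p$ with $s_E<1$. Thus
\begin{equation}\label{eq:nu}
\nu_p=\sum_{E\text{ a tail divisor}}m_E\,(L^n\cdot E).
\end{equation}

Only finitely many fibers are not stable. Performing the construction at all of them, we obtain a stable family $(X^{\sta},\Delta^{\sta})$ over a cover $C'\to C$ of some degree $d$. This gives \eqref{eq:split} with
\[
\kappa(f)=\tfrac1d\,(K_{X^{\sta}/C'}+\Delta^{\sta})^{n+1}.
\]
The divisor $K_{X^{\sta}/C'}+\Delta^{\sta}$ is nef by semipositivity \cite[Theorem 1.11]{Fuj18}, so $\kappa(f)\ge0$.

\subsection{Fibers without tails}

\begin{lem}\label{lem:notails}
The fiber $X_p$ is stable if and only if there is no tail divisor.
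\end{lem}

\begin{proof}
If $X_p$ is stable, then $Y=X$ and every component of $X_p$ has $s_E=1$.

Conversely, suppose that there is no tail divisor. On a common resolution of $X$ and $Y$, let $G\coloneqq P-L$, a $\bQ$-divisor supported over $p$. Its pushforward to $Y$ is zero, and $G$ is nef over $Y$. So $G\le0$ by the negativity lemma. On the other hand, the coefficient of $G$ along a component $E$ of $X_p$ is
\[
b_E+(m_E-1)+A_{Y,\Delta_Y+Y_p^{\red}}(E)\ \ge\ 0,
\]
and $-G$ is nef over $X$. So $G\ge0$, and hence $G=0$. As $P$ and $L$ are relatively ample, $X\simeq Y$. The displayed coefficients vanish, so $b_E=0$ and $m_E=1$ for all components of $X_p$. Thus $(X,\Delta+X_p)=(Y,\Delta_Y+Y_p^{\red})$ is lc near $X_p$.
\end{proof}

\subsection{Examples}

\begin{exa}[Weighted homogeneous singularities]\label{ex:weighted}
Let $X$ be smooth and $\Delta=0$. Suppose that $X_p$ has a single singular point, where $f$ is weighted homogeneous of degree $d$ with coprime weights $a_0,\dots,a_n$, and that $d>\sum a_j$. Let $E$ be the exceptional divisor of the weighted blowup. If $P-(d-\sum a_j)E$ is ample over $C$, then this blowup is $Y$, and
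\[
\delta_p=\frac{(d-\sum a_j)^{n+1}}{\prod a_j}.
\]
For an ordinary cusp, $\delta_p=\frac16$ and $\nu_p=1$, whatever the genus of the fiber.
\end{exa}

\begin{exa}[Multiple fibers]
Let $\Delta=0$ and $X_p=dF$, with $X$ and $F$ smooth. Then $\delta_p=(n+1)(1-\frac1d)\,\nu_p$, and $\nu_p$ is the volume of the general fiber.
\end{exa}

\begin{exa}[Vertical boundary]
Let $(F,\Delta_F)$ be an lc pair with $K_F+\Delta_F$ ample. Take $X=F\times C$ and $\Delta=\Delta_F\times C+X_p$. Then $\delta_p=(n+1)\vol(K_F+\Delta_F)=(n+1)\nu_p$. So the upper bound in Theorem \ref{thm:gap}(1) is sharp. Since volumes of lc pairs can accumulate, the set in Theorem \ref{thm:main} is not discrete in general.
\end{exa}

\section{The integral formula and the gap theorem}\label{sec:integral}

We keep the notation of Section \ref{sec:models}. The invariants of $X_p$ are local over $C$. After replacing $(X,\Delta)$ over finitely many points $q\ne p$ by the corresponding models $(Y,\Delta_Y+Y_q^{\red})$, we may therefore assume that $C^\circ=C$.

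\subsection{The integral formula}

Choose an integer $a\ge2n+4$ such that $K_X+\Delta+aX_p$ is ample, and put
\[
\xi(s)\coloneqq K_W+B_s+(a-s)W_p,\qquad 0\le s\le1 .
\]

For rational $s\in(0,1]$, let $F$ be the fiber of $Y_s$ over $p$. We claim that
\[
H_s\coloneqq K_{Y_s}+B_s+(a-s)F
\]
is ample. By the cone theorem for lc pairs \cite[Theorem 1.1]{Fuj11}, every $(K_{Y_s}+B_s)$-negative extremal ray is spanned by a curve of degree at least $-2(n+1)$. Such a curve dominates $C$, so $K_{Y_s}+B_s+2(n+1)F$ is nef. This divisor is also ample over $C$, so adding a positive multiple of $F$ makes it ample. This proves the claim.

Consequently \eqref{eq:zariski} applies to $\xi(s)$ and $H_s$. Since $\xi(s)\ge\xi(1)$, the divisor $\xi(s)$ is big for all $s\in[0,1]$. For a component $E$ of $W_p$, define
\[
\tau_E(s)\coloneqq\vol_{W|E}\bigl(\xi(s)\bigr),\qquad \gamma_E\coloneqq\int_{s_E}^1\tau_E(s)\,ds .
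\]
The function $\tau_E$ is continuous on $[0,1]$ by Theorem \ref{thm:BFJ}. For rational $s>0$, let $E_s$ be the pushforward of $E$ to $W_s$. By \eqref{eq:zariski} and the projection formula,
\begin{equation}\label{eq:tau}
\tau_E(s)=(K_{W_s}+B_s)^n\cdot E_s .
\end{equation}
In particular, $\tau_E(1)=L^n\cdot E>0$ if $E$ is a component of $Y_p$, and $\tau_E(1)=0$ otherwise.

\begin{prop}\label{prop:integral}
One has $\delta_p\ge(n+1)\sum_Em_E\gamma_E$, with equality if $(X,\Delta)$ is lc.
\end{prop}

\begin{proof}
The path $\xi$ is piecewise linear, and away from the points $s_E$ its derivative is $-\sum_{s_E<s}m_EE$. By Theorem \ref{thm:BFJ},
\[
\vol\xi(0)-\vol\xi(1)=(n+1)\sum_Em_E\gamma_E .
\]
Let $M$ denote the pullback of $K_C+ap$ to either $X$ or $Y$. Then $\vol\xi(1)=H_1^{n+1}=(L+M)^{n+1}$. Pushing sections forward to $X$ gives $\vol\xi(0)\le(P+M)^{n+1}$, with equality if $(X,\Delta)$ is lc. Since $P$ and $L$ agree on the general fiber,
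\[
(P+M)^{n+1}-(L+M)^{n+1}=P^{n+1}-L^{n+1},
\]
and this is $\delta_p$ by \eqref{eq:deltaY}.
\end{proof}

\subsection{Residues}

Fix a component $E$ of $W_p$ with $s_E<1$. For rational $s\in(s_E,1]$, consider the sections of $m(K_W+B_s)$ defined over some neighborhood of $p$. Let $V_m(s)$ be the space of their Poincar\'e residues along $E$. Its elements are rational $m$-canonical forms on $E$.

\begin{lem}\label{lem:residue}
For rational $s\in(s_E,1]$,
\[
\tau_E(s)=\limsup_m\frac{n!}{m^n}\dim V_m(s).
\]
The function $\tau_E$ is non-decreasing on $[s_E,1]$.
\end{lem}

\begin{proof}
Let $\mathcal E_m$ be the pushforward of $\mathcal O_W(m\xi(s))$ to $C$. It is also the pushforward of $\mathcal O_{Y_s}(mH_s)$. For large $m$, Serre vanishing gives
\[
H^1(C,\mathcal E_m(-p))\subseteq H^1(Y_s,mH_s-F)=0 .
\]
So global sections generate $\mathcal E_m\otimes\bC(p)$. Hence global sections of $m\xi(s)$, and sections defined only near $W_p$, have the same restrictions to $E$. Near $W_p$, a power of a local parameter at $p$ identifies $m\xi(s)$ with $m(K_W+B_s)$, and restriction to $E$ becomes the residue. This proves the formula.

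If $s\le s'$, then $B_s\le B_{s'}$, so $V_m(s)\subseteq V_m(s')$. Monotonicity follows at rational points, and then everywhere by continuity.
\end{proof}

In particular, $\gamma_E>0$ exactly when $E$ is a tail divisor. From now on $E$ is a tail divisor. We call $r$ \emph{admissible} if $r\in(s_E,1]\cap\bQ$ and $\tau_E(r)>0$. Thus $r=1$ is admissible.

Let $r$ be admissible. By \eqref{eq:tau}, $E_r$ is a prime divisor on $W_r$. The pair $(W_r,E_r)$ is $\bQ$-factorial and plt, and $E_r$ is normal. Let $D_j$ be the other components of the pushforward of $B_0+W_p$ to $W_r$. Let $b_j$ and $m_j$ be their coefficients in $B_0$ and $W_p$. To a prime divisor $w$ on $E_r$ we attach, using \eqref{eq:different}, the numbers
\[
k\in\bZ_{>0},\qquad i\coloneqq\sum k_jb_j\in I^+,\qquad l\coloneqq\sum k_jm_j\in\bZ_{\ge0}.
\]
For $0\le s\le1$ put
\[
\alpha_{r,w}(s)\coloneqq\frac{(1-i-ls)_+}{k}\in[0,1],\qquad
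\Theta_r(s)\coloneqq\sum_w\bigl(1-\alpha_{r,w}(s)\bigr)\,w .
\]
For rational $s>s_E$ we have
\begin{equation}\label{eq:Theta}
\Theta_r(s)=\Diff_{E_r}(B_s-E_r)\wedge1 .
\end{equation}
Indeed, this is \eqref{eq:different} unless $b_j+sm_j>1$ for some $j$ with $k_j>0$, and in that case both sides have coefficient one at $w$.

The next lemma says that the model $W_r$ computes $\tau_E$ at $r$, and constrains the residues at every other parameter.

\begin{lem}\label{lem:conditions}
Let $r$ be admissible.
\begin{enumerate}
\item The pair $(E_r,\Theta_r(r))$ is lc, and $\vol(K_{E_r}+\Theta_r(r))=\tau_E(r)$.
\item Let $s\in(s_E,1]$ be rational and $\sigma\in V_m(s)$. Then $\wt_w(\sigma)\ge0$ for every divisorial valuation $w$ of $\bC(E)$. If $w$ is a prime divisor on $E_r$, then $\wt_w(\sigma)\ge m\,\alpha_{r,w}(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:tau} and adjunction for the dlt pair $(W_r,B_r)$, since $K_{W_r}+B_r$ is nef on $E_r$.

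For (2), the form $\sigma$ is a section of $m(K_E+(B_s-E)|_E)$. This pair is lc, so all weights of $\sigma$ are non-negative by \eqref{eq:weight}. Now take a section of $m(K_W+B_s)$ with residue $\sigma$. As $W\dashrightarrow W_r$ is a birational contraction, it pushes forward to a section of $m(K_{W_r}+B_s)$. After taking a power we may assume that this divisor is Cartier. The map $W\dashrightarrow W_r$ is an isomorphism at the generic point of $E$, so the residue is still $\sigma$. Hence $\sigma$ is a section of $m(K_{E_r}+\Diff_{E_r}(B_s-E_r))$. Together with $\wt_w(\sigma)\ge0$ and \eqref{eq:Theta}, this gives the second inequality.
\end{proof}

\subsection{Proof of the gap theorem}

Let $v_0$ and $\beta$ be as in Theorem \ref{thm:HMX}. If $s_E<1$, then $m_E\ge2$ or $b_E>0$. So
\[
s_E\le\max\bigl\{\tfrac12,\ 1-\min(I\setminus\{0\})\bigr\}<1 .
\]
We increase $\beta$, keeping $\beta<1$, so that it is at least this bound.

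\begin{prop}\label{prop:lower}
Every tail divisor $E$ satisfies $\tau_E(1)\ge v_0$ and
\[
\frac{1-\beta}{n+1}\,\tau_E(1)\ \le\ \gamma_E\ \le\ \tau_E(1).
\]
\end{prop}

\begin{proof}
For every admissible $r$, the coefficients of $\Theta_r(1)$ lie in $J$. So $\tau_E(1)\ge v_0$ by Lemma \ref{lem:conditions}(1) with $r=1$. The upper bound for $\gamma_E$ follows from monotonicity.

Let $r>\beta$ be admissible, and let $Z\to E_r$ be a log resolution of $(E_r,\Supp\Theta_r(1))$. Let $\Theta(s)$ be the sum of the birational transform of $\Theta_r(s)$ and the reduced exceptional divisor. By Lemma \ref{lem:conditions}(1),
\[
\vol(K_Z+\Theta(r))=\tau_E(r).
\]
By Lemma \ref{lem:conditions}(2), $V_m(1)\subseteq H^0(Z,m(K_Z+\Theta(1)))$, and so
\[
\vol(K_Z+\Theta(1))\ge\tau_E(1)>0 .
\]
Hence $K_Z+\beta\Theta(1)$ is big by Theorem \ref{thm:HMX}(2).

The coefficients of $\Theta(s)$ are concave non-negative functions on $[0,1]$, so $\Theta(r)\ge r\,\Theta(1)$. Moreover,
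\[
K_Z+r\,\Theta(1)=\frac{r-\beta}{1-\beta}\bigl(K_Z+\Theta(1)\bigr)+\frac{1-r}{1-\beta}\bigl(K_Z+\beta\Theta(1)\bigr).
\]
Therefore
\begin{equation}\label{eq:lower}
\tau_E(r)\ge\Bigl(\frac{r-\beta}{1-\beta}\Bigr)^n\tau_E(1).
\end{equation}

If $\tau_E$ had a zero in $(\beta,1]$, then letting $r$ decrease to the largest zero would contradict \eqref{eq:lower} and continuity. So every rational $r\in(\beta,1]$ is admissible, and \eqref{eq:lower} holds on $[\beta,1]$. Integrating it gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Put $\epsilon\coloneqq1-\beta$ and $c\coloneqq\epsilon v_0$. Part (1) follows from Propositions \ref{prop:integral} and \ref{prop:lower} and from \eqref{eq:nu}. The same statements give
\begin{equation}\label{eq:mult}
\delta_p\ \ge\ c\sum_{E\text{ a tail divisor}}m_E .
\end{equation}
Part (2) now follows from Lemma \ref{lem:notails}.

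At most $m_E$ tails lie over a tail divisor $E$, so there are at most $\delta_p/c$ tails. The other components of $Y_p$ have multiplicity one. By \eqref{eq:mult}, all multiplicities of $Y_p$ therefore divide $\lfloor\delta_p/c\rfloor!$. This proves (3).
\end{proof}

\section{The descending chain condition}\label{sec:dcc}

In this section the fibration and the fiber vary, while $n$ and $I$ remain fixed. The main point is the following comparison of the functions $\tau_E$.

\begin{thm}\label{thm:compare}
Let $E^{(1)},E^{(2)},\dots$ be tail divisors of fibers of fibrations of relative dimension $n$ with coefficients in $I$. Write $s_j$ and $\tau_j$ for $s_{E^{(j)}}$ and $\tau_{E^{(j)}}$. Suppose that the numbers $\tau_j(1)$ are bounded above. Then there are $j<j'$ such that
\[
s_j\ge s_{j'}\qquad\text{and}\qquad \tau_j\le\tau_{j'}\ \text{ on }[s_j,1].
\]
\end{thm}

\begin{proof}
\begin{Step}
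Attach volume functions to sets of monomial conditions.
\end{Step}

Let $(\cZ,\cD)\to T$ be a log smooth family. Let $\Pi$ be the set of quadruples $(S,\bw,i,l)$, where
\begin{itemize}
\item $S$ is a stratum of $\cD$, say of codimension $e\ge1$;
\item $\bw\in\bZ_{>0}^e$ assigns weights to the components of $\cD$ containing $S$;
\item $i\in I^+$ and $l\in\bZ_{\ge0}$.
\end{itemize}
We compare quadruples with the same $S$ componentwise, and declare those with different $S$ incomparable. Then $\Pi$ is a finite disjoint union of finite products of well-ordered sets.

On a fiber $(Z,D)$ of the family, the pair $(S,\bw)$ defines a monomial valuation $\val_{S,\bw}$. For rational $s\in[0,1]$, we say that $\sigma\in H^0(Z,m(K_Z+D))$ \emph{satisfies $(S,\bw,i,l)$ at $s$} if
\begin{equation}\label{eq:condition}
\val_{S,\bw}(\dv\sigma+mD)\ \ge\ m\,(1-i-ls).
\end{equation}
The divisor $\dv\sigma+mD$ is effective, so the left side is non-decreasing in $\bw$. Hence a section that satisfies an element of $\Pi$ also satisfies every larger element.

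For a finite set $Q\subseteq\Pi$, let $\vol_Q(s)$ be the volume of the graded linear series of sections that satisfy all elements of $Q$ at $s$. For any $U\subseteq\Pi$, put
\[
\vol_U(s)\coloneqq\inf\{\vol_Q(s)\mid Q\subseteq U\text{ finite}\}.
\]
This is non-decreasing in $s$, and non-increasing in $U$.

\begin{lem}\label{lem:independent}
The function $\vol_U$ does not depend on the fiber $(Z,D)$.
\end{lem}

\begin{proof}
It suffices to treat a finite set $Q$. For each element of $Q$, write $\val_{S,\bw}=k\cdot w$, where $k$ is the greatest common divisor of the entries of $\bw$ and $w$ is a divisorial valuation with value group $\bZ$. After a sequence of blowups of strata we obtain a log smooth family $(\cZ',\cD')\to T$ on which all these $w$ are components of $\cD'$. The blowups are crepant for the reduced boundaries. So on each fiber, \eqref{eq:condition} says that $\sigma$, as a section of $m(K_{Z'}+D')$, vanishes along $w$ to order at least $m(1-i-ls)_+/k$.

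For each $w$, let $\alpha_w\in[0,1]$ be the largest of the numbers $(1-i-ls)_+/k$ attached to it. Then
\[
\vol_Q(s)=\vol\Bigl(K_{Z'}+D'-\sum_w\alpha_w\,w\Bigr).
\]
Theorem \ref{thm:invariance} now applies.
\end{proof}

\begin{Step}
Encode the function $\tau_E$ by an upper set.
\end{Step}

Let $V$ bound the numbers $\tau_j(1)$, and let $E$ be one of the tail divisors. Apply Theorem \ref{thm:HMX}(3) to the lc pair $(E_1,\Theta_1(1))$, whose volume is $\tau_E(1)\le V$. We obtain a fiber $(Z,D)$ of one of finitely many log smooth families, and a birational map $Z\dashrightarrow E_1$.

Let $r$ be admissible, and consider the prime divisors $w$ on $E_r$ with $A_{Z,D}(w)=0$. There are finitely many, because all but finitely many prime divisors on $E_r$ are divisors on $Z$ outside $D$. Each of them is monomial, say $w=\val_{S,\bw_0}$. If $(k,i,l)$ are the numbers attached to $w$ on $E_r$, we form the element $(S,k\bw_0,i,l)\in\Pi$. Let $Q_r$ be the finite set of these elements. By \eqref{eq:weight}, a section $\sigma$ of $m(K_Z+D)$ satisfies $(S,k\bw_0,i,l)$ at $s$ if and only if
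\begin{equation}\label{eq:translate}
\wt_w(\sigma)\ge m\,\alpha_{r,w}(s).
\end{equation}
Let $U_E\subseteq\Pi$ be the smallest upper set containing $Q_r$ for every admissible $r$.

\begin{lem}\label{lem:encode}
For every rational $s\in(s_E,1]$, one has $\tau_E(s)=\vol_{U_E}(s)$.
\end{lem}

\begin{proof}
We first show that $\tau_E(s)\le\vol_{U_E}(s)$. Let $\sigma\in V_m(s)$. A prime divisor $w$ on $Z$ outside $D$ is a divisor on $E_1$ outside $\Supp\Theta_1(1)$. So $\alpha_{1,w}(s)\ge\alpha_{1,w}(1)=1$, and Lemma \ref{lem:conditions}(2) shows that $\sigma$ is regular along $w$. By the same lemma, $\sigma$ has non-negative weight along the components of $D$. Thus $\sigma\in H^0(Z,m(K_Z+D))$. By Lemma \ref{lem:conditions}(2) and \eqref{eq:translate}, $\sigma$ satisfies at $s$ every element of every $Q_r$, and hence every element of $U_E$. The inequality follows from Lemma \ref{lem:residue}.

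For the reverse inequality, suppose first that $s$ is admissible. Let $\sigma\in H^0(Z,m(K_Z+D))$ satisfy $Q_s$ at $s$, and let $w$ be a prime divisor on $E_s$. If $A_{Z,D}(w)=0$, then $\wt_w(\sigma)\ge m\,\alpha_{s,w}(s)$ by \eqref{eq:translate}. Otherwise $A_{Z,D}(w)$ is a positive integer, and \eqref{eq:weight} gives
\[
\wt_w(\sigma)\ge m\ge m\,\alpha_{s,w}(s).
\]
So $\sigma$ is a section of $m(K_{E_s}+\Theta_s(s))$. By Lemma \ref{lem:conditions}(1),
\[
\vol_{U_E}(s)\le\vol_{Q_s}(s)\le\tau_E(s).
\]

Finally, suppose that $\tau_E(s)=0$. Let $s_*\in[s,1)$ be the largest zero of $\tau_E$. Every rational $r\in(s_*,1]$ is admissible, so
\[
\vol_{U_E}(s)\le\vol_{U_E}(r)=\tau_E(r).
\]
Letting $r$ decrease to $s_*$ gives $\vol_{U_E}(s)=0$.
\end{proof}

\begin{Step}
Compare two members of the sequence.
\end{Step}

After passing to a subsequence, we may assume that all the $E^{(j)}$ use the same log smooth family, and hence the same set $\Pi$. Since $I$ satisfies the DCC, we may also assume that the coefficients $b_{E^{(j)}}$ and the multiplicities $m_{E^{(j)}}$ are non-decreasing. Then the sequence $s_j$ is non-increasing.

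By Lemma \ref{lem:upper}, there are $j<j'$ with $U_{E^{(j)}}\supseteq U_{E^{(j')}}$. By Lemmas \ref{lem:independent} and \ref{lem:encode}, $\tau_j(s)\le\tau_{j'}(s)$ for all rational $s\in(s_j,1]$. The theorem follows by continuity.
\end{proof}

Let $\Gamma\subseteq\bR_{>0}$ be the set of all numbers $\gamma_E$, where $E$ is a tail divisor of a fiber of a fibration of relative dimension $n$ with coefficients in $I$. Let $\Gamma^+$ be the set of finite sums of elements of $\Gamma$, including $0$.

\begin{cor}\label{cor:Gamma}
The sets $\Gamma$ and $\Gamma^+$ satisfy the DCC.
\end{cor}

\begin{proof}
Suppose that $\gamma_{E^{(1)}}>\gamma_{E^{(2)}}>\cdots$. By Proposition \ref{prop:lower}, the numbers $\tau_j(1)$ are bounded. For the indices $j<j'$ given by Theorem \ref{thm:compare},
\[
\gamma_{E^{(j)}}=\int_{s_j}^1\tau_j\ \le\ \int_{s_{j'}}^1\tau_{j'}=\gamma_{E^{(j')}},
\]
a contradiction. So $\Gamma$ satisfies the DCC, and therefore so does $\Gamma^+$.
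\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:integral}, the Chern number of every fiber of an lc fibration lies in $(n+1)\,\Gamma^+$. Apply Corollary \ref{cor:Gamma}.
\end{proof}

\section{Boundedness of tails and global consequences}\label{sec:bounded}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $E$ be a tail divisor of a fiber with Chern number $\delta$. By Proposition \ref{prop:integral}, both $\gamma_E$ and $\frac{\delta}{n+1}-\gamma_E$ lie in the DCC set $\Gamma^+$. Hence $\gamma_E$ takes only finitely many values.

We claim that the same is true of $\tau_E(1)$. Otherwise there is a sequence of tail divisors with the same $\gamma_E$ and pairwise distinct values $\tau_j(1)$. These values are bounded by Proposition \ref{prop:lower}. Take $j<j'$ as in Theorem \ref{thm:compare}. The two integrals are equal, so the continuous functions $\tau_j\le\tau_{j'}$ agree on $[s_j,1]$. In particular $\tau_j(1)=\tau_{j'}(1)$, a contradiction.

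A tail over $E$ has volume $d\cdot\tau_E(1)$, where $d$ is its degree over $E$. By \eqref{eq:mult}, $d\le m_E\le\delta/c$. So the normalized tails have only finitely many volumes. By adjunction on the stable model, they are lc pairs with coefficients in $J$ and ample log canonical divisor. Theorem \ref{thm:HMX}(4) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
All terms of \eqref{eq:split} are non-negative, so (1) follows from Theorem \ref{thm:gap}(2).

Suppose that $v\le V$, and put $N\coloneqq\lfloor V/c\rfloor!$. Choose a nonempty finite subset of $C$ containing the points with unstable fibers, and a rational function with simple zeros at all of its points. Extracting an $N$-th root of this function gives a cover $C'\to C$ of degree $N$, totally ramified at those points. By Theorem \ref{thm:gap}(3), the generic fiber extends to a stable family over $C'$. This family has coefficients in $I$ and relative volume $N\kappa(f)$.

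By \cite{CPT25}, there is $c'=c'(n,I)>0$ such that every non-isotrivial stable family over a smooth projective curve, with klt general fiber of dimension $n$ and coefficients in $I$, has relative volume at least $c'$. Taking $V=v$ gives the bound for $\kappa(f)$ in (2). If some fiber is not stable, then $v\ge c$. If all fibers are stable, then either $f$ is isotrivial and $v=0$, or $v\ge c'$. This proves (2).

If $f$ is isotrivial, then $\kappa(f)=0$, so the first assertion of (3) follows from Theorem \ref{thm:main}. For the second, suppose that the relative volumes of fibrations with only stable fibers form a DCC set $\Sigma$. Then the relative volumes $v\le V$ of lc fibrations lie in the DCC set $\frac1N\Sigma+(n+1)\Gamma^+$. Since $V$ is arbitrary, they satisfy the DCC. The converse holds because a fibration with only stable fibers is lc.
\end{proof}

\appendix
\section{Upper sets in products of well-ordered sets}\label{app}

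A subset $U$ of a partially ordered set is an \emph{upper set} if $x\in U$ and $x\le y$ imply $y\in U$. For $\bZ_{\ge0}^e$, the following lemma is Maclagan's theorem on monomial ideals \cite{Mac01}. The general case belongs to Nash-Williams' theory of better-quasi-orders \cite{NW65}. We include the standard proof by Ramsey's theorem.

\begin{lem}\label{lem:upper}
Let $\Pi$ be a finite disjoint union of finite products of well-ordered sets, each product carrying the componentwise order. For every infinite sequence $U_1,U_2,\dots$ of upper sets in $\Pi$, there are $j<j'$ with $U_j\supseteq U_{j'}$.
\end{lem}

\begin{proof}
Suppose not, and choose $x_{ab}\in U_b\setminus U_a$ for all $a<b$. By Ramsey's theorem for pairs, we may pass to a subsequence so that all the $x_{ab}$ lie in the same product.

Let $a<b<d$. Then $x_{ab}\in U_b$ and $x_{bd}\notin U_b$, so $x_{ab}\not\le x_{bd}$. Color the triple $\{a,b,d\}$ by a coordinate in which $x_{ab}$ is strictly larger than $x_{bd}$. By Ramsey's theorem for triples, there is an infinite sequence $a_1<a_2<\cdots$ all of whose triples have the same color. In that coordinate, the sequence $x_{a_1a_2},x_{a_2a_3},x_{a_3a_4},\dots$ is strictly decreasing. This is impossible in a well-ordered set.
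\end{proof}

\end{document}
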